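\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Unbounded self-adjoint Hankel operators]{Unbounded self-adjoint Hankel operators,\\ their spectral types and positivity}
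\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary self-adjoint operator $A$ and an arbitrary cardinal $\mm>0$ it is determined when there is a pure isometry $V$ with deficiency index $\mm$ such that $AV$ is positive. This removes boundedness, positivity and injectivity of $A$ from a theorem of Niemiec. The same problem is solved with symmetry of $AV$ in place of positivity, which extends the Megretskii--Peller--Treil theorem to unbounded operators. In both cases $A$ is realized as the closure of a Hankel matrix. It is also shown that, for finite $\mm$, the self-adjoint block Hankel operators $\Gamma$ with $\Gamma S$ positive correspond bijectively to all normalized $\mm\times\mm$ matrix measures on the real line.
\end{abstract}
\maketitle

\section{Introduction}

Megretskii, Peller and Treil \cite{mpt} found all bounded self-adjoint operators that are unitarily equivalent to Hankel operators, that is, to operators $\Gamma$ on $\ell_2$ with $\Gamma S=S^*\Gamma$, where $S$ is the shift. Niemiec \cite[Theorem~1.1]{nie} treated the analogous problem for the double positivity condition ($\Gamma\geq0$ and $\Gamma S\geq0$) and for shifts of any multiplicity. For a \emph{bounded, positive and injective} operator $A$ he decided when there is a pure isometry $V$, with a given deficiency index, such that $AV$ is positive. In this paper we remove all three hypotheses on $A$, and then the positivity of $AV$ as well.

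\begin{Def}
For a self-adjoint operator $A$ in a Hilbert space $H$, let $\HH(A)$ be the set of all pure isometries $V$ on $H$ such that
\[
V(\Dom(A))\subset\Dom(A)\quad\text{and}\quad AVx=V^*Ax\qquad(x\in\Dom(A)).
\]
Let $\HH_+(A)$ consist of those $V\in\HH(A)$ for which $\ip{AVx}{x}\geq0$ on $\Dom(A)$.
\end{Def}

For bounded $A$ these conditions say that $AV$ is self-adjoint and positive, respectively. By a \emph{Hankel matrix with blocks of size $\mm$} we mean a matrix $[a_{j+k}]_{j,k\geq0}$ of bounded self-adjoint operators on a Hilbert space $Z$ of dimension $\mm$ such that $\sum_n\|a_nz\|^2<\infty$ for all $z\in Z$. It acts on the finitely supported sequences in $\ell_2(Z)$.

Let $E$ be the spectral measure of $A$. If $H$ is separable, $\nu$ denotes the multiplicity function of $A$ with respect to an even measure $\mu=\mu_a+\mu_s$ (see the notation below). Two conditions are common to our main results:
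\begin{enumerate}[(C1)]
\item $\Ker(A)$ is trivial or infinite-dimensional;
\item $\dim\Ran(E((-\eps,\eps)))=\dim H=\max(\mm,\aleph_0)$ for every $\eps>0$.
\end{enumerate}
If (C1) holds and $\mm\leq\aleph_0$, then (C2) just means that $H$ is separable and $0$ is in the spectrum of $A$.

\begin{Thm}\label{thm:pos}
For any self-adjoint operator $A$ and any cardinal $\mm>0$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\HH_+(A)$ contains an isometry with deficiency index $\mm$;
\item $A$ is unitarily equivalent to the closure of a Hankel matrix $[a_{j+k}]$ with blocks of size $\mm$ such that $[a_{j+k+1}]$ is positive;
\item \textup{(C1)} and \textup{(C2)} hold and, if $\mm$ is finite, $\nu(t)\leq\mm$ for $\mu$-a.e.\ $t\neq0$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:sa}
For any self-adjoint operator $A$ and any cardinal $\mm>0$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
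\item $\HH(A)$ contains an isometry with deficiency index $\mm$;
\item $A$ is unitarily equivalent to the closure of a Hankel matrix with blocks of size $\mm$;
\item \textup{(C1)} and \textup{(C2)} hold and, if $\mm$ is finite,
\begin{equation}\label{eq:mult}
\nu(t)\leq\nu(-t)+2\mm\quad\mu_a\text{-a.e.},\qquad
\nu(t)\leq\nu(-t)+\mm\quad\mu_s\text{-a.e.}
\end{equation}
\end{enumerate}
\end{Thm}

Condition (i) of these theorems does not require $\Ran(V)^\perp$ to lie in the domain of $A$. Still, the operator can always be realized by a genuine matrix, and our matrices satisfy $\sum_na_n^2\leq I$. For finite $\mm$ we can also list \emph{all} Hankel operators of the kind that occurs in Theorem~\ref{thm:pos}(i).

\begin{Thm}\label{thm:bij}
Let $Z=\CC^{\mm}$ with $\mm$ finite. For a self-adjoint operator $\Gamma$ in $\ell_2(Z)$ put $\sigma_\Gamma(\cdot)=P_ZE_\Gamma(\cdot)|_Z$. Then $\Gamma\mapsto\sigma_\Gamma$ is a bijection from the set of all self-adjoint $\Gamma$ with $S\in\HH_+(\Gamma)$ onto the set of all Borel measures $\sigma$ on $\RR$ with values in positive $\mm\times\mm$ matrices and with $\sigma(\RR)=I$.
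\end{Thm}

Let us compare these results with earlier ones. For bounded $A$ and $\mm=1$, Theorem~\ref{thm:sa} is the theorem of \cite{mpt}. To our knowledge its bounded version with finite blocks goes back to the same paper, and we claim no novelty for it. For bounded positive $\Gamma$ and $\mm=1$, Theorem~\ref{thm:bij} is an equivalent form of a theorem of G\'erard and Pushnitski \cite{gp1}. They asked how to extend it to unbounded operators; Theorem~\ref{thm:bij} gives such an extension of the bijection (we do not discuss its continuity). The closest result on unbounded operators known to us is due to Pushnitski and Treil \cite{pt}. They solved the inverse problem for scalar positive integral Hankel operators given by finite or co-finite measures, all of which have simple non-zero spectrum.

Our proofs do not use these theorems, but they follow the general scheme of \cite{mpt}, developed further in \cite{lt,gpt}. One looks for a candidate for $\Gamma S$ whose square is a finite rank perturbation of $A^2$, and then has to show that a certain contraction is asymptotically stable. We obtain stability from a criterion that involves only relative compactness and a countable spectrum. To meet it, we split the spectrum into disjoint compact sets and couple the multiplicities over these sets more and more weakly.

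Section~2 contains the necessary conditions. In Section~3 we prove the stability criterion and Theorem~\ref{thm:bij}. Section~4 is devoted to the construction for $\mm=1$. In Section~5 we complete the proofs of Theorems~\ref{thm:pos} and~\ref{thm:sa} and give applications.

\subsection*{Notation and terminology}
Hilbert spaces are complex, and scalar products are linear in the first variable. We write $\Dom(T)$, $\Ker(T)$, $\Ran(T)$ and $\spec(T)$ for the domain, kernel, range and spectrum of $T$. Further, $\|T\|_2$ is the Hilbert--Schmidt norm, $P_L$ is the orthogonal projection onto $L$, and $u\otimes v$ is the operator $x\mapsto\ip{x}{v}u$. A \emph{symmetry} is a self-adjoint unitary operator. The smallest closed subspace that contains a set $F$ and reduces $A$ is denoted by $[F]_A$. When $\Dom(A)$ is treated as a Hilbert space, it carries the graph norm.

An isometry $V$ is \emph{pure} if $V^{*n}\to0$ strongly, and its \emph{deficiency index} is the dimension of $Z=\Ran(V)^\perp$. Such a $V$ is unitarily equivalent to the shift $S$ on the space $\ell_2(Z)$ of square-summable sequences $(z_n)_{n\geq0}$ in $Z$. We identify $Z$ with the zeroth coordinate of $\ell_2(Z)$.

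If $H$ is separable, we fix a finite Borel measure $\mu$ on $\RR$ that is invariant under $t\mapsto-t$ and dominates $E$. Its absolutely continuous and singular parts are $\mu_a$ and $\mu_s$. Then $A$ is multiplication by $t$ in a direct integral $\int^\oplus H(t)\,d\mu(t)$, and $\nu(t)=\dim H(t)\in\{0,1,\dots,\infty\}$.

Besides textbook material we use three results.
\begin{itemize}
\item If two self-adjoint operators differ by a trace class operator, their absolutely continuous parts are unitarily equivalent (the Kato--Rosenblum theorem \cite[Chapter~X, \S4]{kat}).
\item If bounded operators $B_1,B_2$ have disjoint spectra, then $X=0$ is the only bounded solution of $B_1X=XB_2$ \cite{ros}.
\item If $\alpha\in\ell_2$ is real, the matrix $[\alpha_{j+k}]$ is essentially self-adjoint on the finitely supported sequences \cite[Corollary~1.2]{gp2}.
\end{itemize}

\section{Isometries of class $\HH(A)$}

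Throughout this section $A$ is self-adjoint in $H\neq\{0\}$, $V\in\HH(A)$, $Z=\Ran(V)^\perp$, $\mm=\dim Z$ and $\Dom=\Dom(A)$.

\begin{Pro}\label{pro:c12}
Conditions \textup{(C1)} and \textup{(C2)} hold.
\end{Pro}
\begin{proof}
The kernel of $A$ is invariant under $V$, and $V$ has no eigenvectors. This gives (C1). Clearly $\dim H=\max(\mm,\aleph_0)$.

Put $L=\Ran(E((-\eps,\eps)))$ and $Z_n=\Ker(V^{*n})$, so that $\dim Z_n=n\mm$. The part of $A$ in $L^\perp$ has a bounded inverse $A^{-1}$. For $y\in Z_n\cap L^\perp$ we have $AV^nA^{-1}y=V^{*n}y=0$. Thus $V^nA^{-1}$ is a bounded injection of $Z_n\cap L^\perp$ into $\Ker(A)\subset L$. Also, $P_L$ is injective on $Z_n\ominus(Z_n\cap L^\perp)$. Hence $n\mm\leq2\dim L$ for all $n$, which gives (C2).
\end{proof}

The next lemma uses the invariance of the graph of $A$ under $V\oplus V^*$, an idea taken from \cite{gp2}.

\begin{Lem}\label{lem:dom}
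If $\mm$ is finite, then $V\Dom=\Dom\cap Z^\perp$. Consequently, $AV=V^*A$ is self-adjoint with domain $\Dom$.
\end{Lem}
\begin{proof}
Let $V=S$ on $H=\ell_2(Z)$, and regard $H$ as a subspace of the space $\widehat H$ of two-sided square-summable sequences. For $y\in H$ define $y^\flat\in\widehat H\ominus H$ by $y^\flat_n=y_{-1-n}$. Let $U$ be the bilateral shift on $\widehat H\oplus\widehat H$. The subspace
\[
\mathcal M=\{(x,(Ax)^\flat+h):\ x\in\Dom,\ h\in H\}
\]
is closed. It is invariant under $U$, because
\begin{equation}\label{eq:U}
U(x,(Ax)^\flat+h)=(Sx,(ASx)^\flat+P_ZAx+Sh).
\end{equation}
If $w_1,\dots,w_r\in\mathcal M\ominus U\mathcal M$ are orthonormal, then so are the vectors $U^nw_i$ ($n\in\ZZ$). Apply Bessel's inequality for this system to each of the $2\mm$ vectors of an orthonormal basis of $Z\oplus Z$, and add the results. We get $r\leq2\mm$. So $\dim(\mathcal M/U\mathcal M)\leq2\mm$.

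Taking the first component induces a surjection $\mathcal M/U\mathcal M\to\Dom/S\Dom$. Its kernel contains the classes of $(0,z)$, $z\in Z$. By \eqref{eq:U}, $(0,z)\in U\mathcal M$ only for $z=0$. Therefore $\dim(\Dom/S\Dom)\leq\mm$. On the other hand, $S\Dom\subset\Dom\cap Z^\perp$, and the latter space has codimension $\mm$ in $\Dom$ since $\Dom$ is dense. So the two spaces coincide. It follows that $\Dom(AV)=\Dom$ and $V^*A=AV=(V^*A)^*$.
\end{proof}

The following argument adapts the ones in \cite{gp1} and \cite{nie}.

\begin{Pro}\label{pro:gen}
If $\mm$ is finite and $V\in\HH_+(A)$, then $[Z]_A\supset\Ker(A)^\perp$. In particular, $\nu(t)\leq\mm$ for $\mu$-a.e.\ $t\neq0$.
\end{Pro}
\begin{proof}
By Lemma~\ref{lem:dom}, $\widetilde A=V^*A$ is positive and self-adjoint. Put $N=[Z]_A^\perp$. If $x\in N\cap\Dom(A^2)$, then $Ax\perp Z$, and so
\[
\ip{\widetilde Ax}{\widetilde Ay}=\ip{VV^*Ax}{Ay}=\ip{A^2x}{y}\qquad(y\in\Dom).
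\]
Thus $\widetilde A^2x=A^2x$. The resolvents of $\widetilde A^2$ and $A^2$ therefore agree on $N$, and $V^*Ax=|A|x$ for $x\in N\cap\Dom$. If such an $x$ lies in the range of $E((0,\infty))$ or of $E((-\infty,0))$, then $V^*Ax=\pm Ax$. As $V$ is pure, $Ax=0$. Since $N$ reduces $A$, we conclude that $N\subset\Ker(A)$.
\end{proof}

As in \cite{mpt}, the general bound comes from an anticommutation relation that holds up to finite rank.

\begin{Pro}\label{pro:mult}
If $\mm$ is finite, then \eqref{eq:mult} holds.
\end{Pro}
\begin{proof}
Consider the continuous skew-Hermitian form
\[
\omega(x,y)=\ip{Ax}{V^*y}-\ip{V^*x}{Ay}\qquad(x,y\in\Dom).
\]
It vanishes when $x,y\in V\Dom=\Dom\cap Z^\perp$. Put $a=P_Z|_{\Dom}$, choose a linear right inverse $r\colon Z\to\Dom$ of $a$, and define $b\colon\Dom\to Z$ by $\ip{bx}{z}=\omega(x-\frac12rax,rz)$. Expanding $\omega(x-rax,y-ray)=0$, we get
\begin{equation}\label{eq:omega}
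\omega(x,y)=\ip{bx}{ay}-\ip{ax}{by}.
\end{equation}
The map $c=(a,b)\colon\Dom\to Z\oplus Z$ is continuous. Hence $cx=\int c(t)x(t)\,d\mu(t)$ for a measurable field $c(t)=(a(t),b(t))\colon H(t)\to Z\oplus Z$ whose norm is locally in $L^2(\mu)$.

The subspace $N=\int^\oplus\Ker(c(t))\,d\mu(t)$ reduces $A$. Let $x\in N\cap\Dom$. Then $\omega(x,\cdot)=0$, which means that $V^*x\in\Dom$ and $AV^*x=VAx$. So $Y=V-V^*$ satisfies $AYx=-YAx$. Moreover, $Y$ is injective, since $Yx=0$ implies $x=V^{*2}x$. The isometric factor in the polar decomposition of $Y|_N$ thus intertwines $-A|_N$ with $A$. It follows that $\dim\Ker(c(t))\leq\nu(-t)$, and so
\begin{equation}\label{eq:rank}
\nu(t)\leq\nu(-t)+\rank c(t)\qquad\mu\text{-a.e.}
\end{equation}
This proves the first inequality in \eqref{eq:mult}.

For the second one put $X=V+V^*$. Since $\ip{Ax}{Vy}=\ip{Vx}{Ay}$ on $\Dom$, we have, for every real $t$,
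\[
\omega(x,y)=\ip{(A-t)x}{Xy}-\ip{Xx}{(A-t)y}.
\]
Fix $x,y\in H$. Put $I_\delta=(t-\delta,t+\delta)$, $x_\delta=E(I_\delta)x$ and $y_\delta=E(I_\delta)y$. Then
\[
\frac{|\omega(x_\delta,y_\delta)|}{\mu(I_\delta)^2}\leq\frac{4\delta}{\mu(I_\delta)}\cdot\frac{\|x_\delta\|\,\|y_\delta\|}{\mu(I_\delta)}.
\]
Let $\delta\to0$. For $\mu_s$-a.e.\ $t$ we have $\delta/\mu(I_\delta)\to0$, so \eqref{eq:omega} and the differentiation theorem for $\mu$ give
\[
\ip{b(t)x(t)}{a(t)y(t)}-\ip{a(t)x(t)}{b(t)y(t)}=0.
\]
Let $x,y$ run over a countable set whose values are total in almost every $H(t)$. We see that, for $\mu_s$-a.e.\ $t$, the range of $c(t)$ is orthogonal to its image under the unitary operator $(z,w)\mapsto(w,-z)$ of $Z\oplus Z$. Hence $\rank c(t)\leq\mm$, and \eqref{eq:rank} completes the proof.
\end{proof}

\section{Stable contractions}

In this section $A$ is an \emph{injective} self-adjoint operator in $H$. We put $\Dom=\Dom(A)$, $M=|A|$ and $J=\sgn A$.

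Let $Z$ be finite-dimensional, let $p\colon Z\to H$ be a contraction and let $\Delta=(I-pp^*)^{1/2}$. The operator $\Delta A$ is closed on $\Dom$. Indeed, suppose that $x_n\to x$ and $\Delta Ax_n$ converges. Then $Ax_n=y_n+k_n$, where $y_n$ converges and $k_n$ lies in the finite-dimensional space $\Ker(\Delta)$. The sequence $k_n$ is bounded, for otherwise a subsequence of $(x_n,Ax_n)/\|k_n\|$ would converge to $(0,k)$ with $k\neq0$. So a subsequence of $Ax_n$ converges, and its limit is $Ax$.

We may therefore define $M_p=|\Delta A|$. This is the positive self-adjoint operator with domain $\Dom$ such that
\begin{equation}\label{eq:Mp}
\|M_px\|^2=\|Ax\|^2-\|p^*Ax\|^2\qquad(x\in\Dom).
\end{equation}

\begin{Pro}\label{pro:real}
Let $K$ be a symmetry commuting with $M_p$. Assume that
\begin{enumerate}[\upshape(a)]
\item $\spec(KJ)$ is countable;
\item $H$ is the only closed subspace that contains $\Ran(p)$ and reduces both $A$ and $KM_p$.
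\end{enumerate}
Then there is an isometry $O\colon H\to\ell_2(Z)$ with $O^*|_Z=p$ such that the self-adjoint operator $\Gamma=OAO^*$ satisfies $S\in\HH(\Gamma)$ and $\Gamma S=OKM_pO^*$.
\end{Pro}

The proof needs two lemmas. The first is standard.

\begin{Lem}\label{lem:syl}
Let $B_1,B_2$ be bounded self-adjoint operators with disjoint spectra, and let $f_1,f_2$ be continuous functions. If $X$ is bounded, $Y$ is Hilbert--Schmidt and $B_1X-XB_2=f_1(B_1)Yf_2(B_2)$, then
\[
\|X\|_2\leq\|Y\|_2\max\Bigl\{\frac{|f_1(s)f_2(t)|}{|s-t|}:\ s\in\spec(B_1),\ t\in\spec(B_2)\Bigr\}.
\]
\end{Lem}
\begin{proof}
Left multiplication by $B_1$ and right multiplication by $B_2$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Their joint spectrum lies in $\spec(B_1)\times\spec(B_2)$. The function $f_1(s)f_2(t)/(s-t)$ of this pair maps $Y$ to a solution that obeys the estimate. By \cite{ros} this solution is $X$.
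\end{proof}

The last paragraph in the proof of the second lemma is the argument behind the stability theorem of Arendt--Batty and Lyubich--V\~u \cite{ab,lv}.

\begin{Lem}\label{lem:stab}
Let $T$ be a contraction with no eigenvalue of modulus one, such that $T\Dom\subset\Dom$ and $AT=T^*A$ on $\Dom$. Suppose that $C=T^*A-UA\colon\Dom\to H$ is compact for some unitary $U$ with countable spectrum. Then $T^{*n}\to0$ strongly.
\end{Lem}
\begin{proof}
For $v,w\in H$, the numbers $\ip{T^nv}{w}$ are moments of a complex measure on the circle, by the unitary dilation theorem. By the mean ergodic theorem this measure has no atoms. So Wiener's lemma shows that $|\ip{T^nv}{w}|^2\to0$ in the Ces\`aro sense. The same is then true for $T^*$.

Fix $x\in\Dom$. Put $y=Ax$, $x_n=T^nx$ and $y_n=Ax_n=T^{*n}y$. The sequence $x_n$ is bounded in $\Dom$, and $|f(x_n)|^2\to0$ in the Ces\`aro sense for each continuous functional $f$ on $\Dom$. Approximating $C$ by finite rank operators, we see that $\|Cx_n\|^2$, and hence $\sum_{r\geq0}2^{-r}\|Cx_{n+r}\|^2$, tends to $0$ in the Ces\`aro sense. Choose $n_i\to\infty$ such that $Cx_{n_i+r}\to0$ for every $r\geq0$. Since $y_{n+1}-Uy_n=Cx_n$, we get
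\begin{equation}\label{eq:asym}
y_{n_i+r}-U^ry_{n_i}\to0\qquad(r\geq0).
\end{equation}

Let $Q$ be the positive square root of the strong limit of $T^nT^{*n}$, so that $\|Qv\|=\lim_n\|T^{*n}v\|$. The formula $RQ=QT^*$ defines an isometry $R$ on the closure $H_\infty$ of $\Ran(Q)$. By \eqref{eq:asym}, every polynomial $q$ satisfies
\[
\|q(R)Qy\|=\lim_i\|q(T^*)y_{n_i}\|=\lim_i\|q(U)y_{n_i}\|\leq\max_{\spec(U)}|q|\cdot\|Qy\|.
\]
As $\Ran(A)$ is dense, $\|q(R)\|\leq\max_{\spec(U)}|q|$.

The complement of $\spec(U)$ is connected, so Runge's theorem yields $\spec(R)\subset\spec(U)$. Suppose $H_\infty\neq\{0\}$. Then $R$ is unitary and its spectrum has an isolated point. Hence $R^*v=\lambda v$ for some non-zero $v\in H_\infty$ and $|\lambda|=1$. But then $TQv=QR^*v=\lambda Qv$ and $Qv\neq0$, a contradiction. So $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:real}]
The operator $\widetilde A=KM_p$ is self-adjoint on $\Dom$. By \eqref{eq:Mp} and the density of $\Ran(A)$, there is a unique contraction $T$ with $T^*A=\widetilde A$, and
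\begin{equation}\label{eq:defect}
I-TT^*=pp^*.
\end{equation}
Taking adjoints gives $AT=\widetilde A$; in particular $T\Dom\subset\Dom$. We check the remaining hypotheses of Lemma~\ref{lem:stab} for $U=KJ$.

For $|\lambda|=1$ let $\Pi_\lambda$ be the projection onto $\Ker(T-\lambda)=\Ker(T^*-\bar\lambda)$. Take Ces\`aro means in the identity $A\bar\lambda^nT^nx=\bar\lambda^nT^{*n}Ax$. Since $A$ is closed, we obtain $\Pi_{\bar\lambda}A\subset A\Pi_\lambda$. So the projection $\Pi$ onto $\Ker(T-\lambda)+\Ker(T-\bar\lambda)$ commutes with $A$. It also commutes with $T^*$, and hence with $\widetilde A$. By \eqref{eq:defect}, $\Pi p=0$. Assumption (b) gives $\Pi=0$, so $T$ has no eigenvalue of modulus one.

Next, $T^*A-KJA=K(M_p-M)$. It suffices to prove that the bounded operator $G=(M-M_p)(I+M)^{-1}$ is Hilbert--Schmidt. Let $P$ be the spectral projection of $M$ for $[\eps,1/\eps]$, and $P'$ that of $M_p$ for $[0,1/\eps]$. Consider $X=P'GP\colon\Ran(P)\to\Ran(P')$. For $x\in\Ran(P)$, $y\in\Ran(P')$ and $x'=(I+M)^{-1}x$, formula \eqref{eq:Mp} gives
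\[
\ip{(M_pX+XM)x}{y}=\ip{Mx'}{My}-\ip{M_px'}{M_py}=\ip{p^*Ax'}{p^*Ay}.
\]
The operator $g=p^*A(I+M_p)^{-1}\colon H\to Z$ is bounded by the closed graph theorem, and the last identity reads
\[
M_pX+XM=(I+M_p)\,(P'g^*p^*JP)\,M(I+M)^{-1}.
\]
Since $(1+s)t\leq(s+t)(1+t)$ for $s,t\geq0$, Lemma~\ref{lem:syl} yields $\|X\|_2\leq\|g^*p^*\|_2$. As $\eps\to0$, both $P$ and $P'$ tend to $I$ strongly. So $\|G\|_2<\infty$.

Lemma~\ref{lem:stab} now shows that $T^{*n}\to0$ strongly. Put
\begin{equation}\label{eq:O}
Ox=(p^*T^{*n}x)_{n\geq0}.
\end{equation}
By \eqref{eq:defect} the series for $\|Ox\|^2$ telescopes to $\|x\|^2$. Clearly $O^*|_Z=p$ and $OT^*=S^*O$, whence $O^*S=TO^*$. The operator $\Gamma=OAO^*$ is self-adjoint, being the direct sum of a copy of $A$ and the zero operator on $\Ker(O^*)$. Finally,
\[
\Gamma S=OATO^*=O\widetilde AO^*=OT^*AO^*=S^*\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
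Each measure $\sigma$ as in the theorem determines, uniquely up to unitary equivalence, an injective self-adjoint operator $A$ in a space $H$ and a contraction $p\colon Z\to H$ such that
\begin{equation}\label{eq:pair}
[\Ran(p)]_A=H,\qquad p^*E(\delta)p=\sigma(\delta\setminus\{0\})\quad\text{for all Borel sets }\delta.
\end{equation}
(Take multiplication by $t$ in $L^2(\sigma|_{\RR\setminus\{0\}})$ and let $p$ be the embedding of constants. If $H=\{0\}$, the corresponding operator is $\Gamma=0$.)

Apply Proposition~\ref{pro:real} with $K=I$. We obtain $\Gamma$ with $S\in\HH_+(\Gamma)$ and $\sigma_\Gamma(\delta)=p^*E(\delta)p=\sigma(\delta)$ whenever $0\notin\delta$. Both measures have total mass $I$, so $\sigma_\Gamma=\sigma$.

To prove injectivity, let $S\in\HH_+(\Gamma)$. Put $H=\Ker(\Gamma)^\perp$, $A=\Gamma|_H$ and $p=P_H|_Z$. By Proposition~\ref{pro:gen}, \eqref{eq:pair} holds with $\sigma=\sigma_\Gamma$. The space $H$ is invariant under $S^*$; put $T^*=S^*|_H$. By Lemma~\ref{lem:dom}, $S^*\Gamma$ is positive and self-adjoint. It vanishes on $\Ker(\Gamma)$, so its part $T^*A$ in $H$ is positive and self-adjoint too. Since $\|T^*Ax\|^2=\|Ax\|^2-\|p^*Ax\|^2$, we get $T^*A=M_p$. Thus $T$ is determined by $(A,p)$. The inclusion $O\colon H\to\ell_2(Z)$ is given by \eqref{eq:O}, and $\Gamma=OAO^*$. Hence $\Gamma$ is determined by $\sigma_\Gamma$.
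\end{proof}

\begin{Rem}
Theorem~\ref{thm:bij} is false for $\mm=\aleph_0$. Let $A$ be an unbounded self-adjoint operator in a separable space $H$. Take a unit vector $w\notin\Dom(A)$ and put $Z=\{w\}^\perp$ and $\sigma=P_ZE(\cdot)|_Z$. Then $[Z]_A=H$. If $\sigma=\sigma_\Gamma$, we can therefore identify $A$ with the part of $\Gamma$ in $[Z]_\Gamma$. Choose $x_n\to0$ in $H$ with $x_n\in\Dom(A)$ and $\ip{Ax_n}{w}=1$. Then $S^*\Gamma x_n=S^*w\neq0$ for all $n$. So $S^*\Gamma$ is not closable, hence not symmetric, and $S\notin\HH(\Gamma)$.
\end{Rem}

\section{Weakly coupled symmetries}

The aim of this section is the following result.

\begin{Pro}\label{pro:scalar}
Let $A$ be an injective self-adjoint operator in a separable space $H$ that satisfies \eqref{eq:mult} with $\mm=1$. Then $A\oplus0_{\ell_2}$ is unitarily equivalent to the closure of a real Hankel matrix $[\alpha_{j+k}]$ with $\sum_n\alpha_n^2\leq1$. If $0\in\spec(A)$, the same is true of $A$ itself. If $\nu\leq1$, then in both cases $[\alpha_{j+k+1}]$ can be taken positive.
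\end{Pro}

We first treat a single fibre.

\begin{Lem}\label{lem:fibre}
Let $0<\delta\leq1$. Let $J$ be a symmetry on a non-zero separable space $G$, with eigenspaces of dimensions $n^+$ and $n^-$ that are equal or differ by one. Then there are a symmetry $K$ on $G$ and a unit vector $e$ such that:
\begin{enumerate}[\upshape(a)]
\item $Ke=e$, and no proper closed subspace invariant under $J$ and $K$ contains $e$;
\item $\spec(KJ)$ is countable and lies within distance $\delta$ of $\{1,-1\}$;
\item $K=I$ if $n^+,n^-\leq1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $G=G^0\oplus\bigoplus_{i\geq1}G^i$, where $G^0\neq\{0\}$, the restriction of $J$ to $G^0$ has a cyclic unit vector $v_0$, and $J=\operatorname{diag}(1,-1)$ on each two-dimensional space $G^i$. There may be finitely many $G^i$ with $i\geq1$, and we take none if $n^\pm\leq1$. Put
\begin{equation}\label{eq:rho}
\rho(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
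\end{equation}
Let $K=I$ on $G^0$ and $K=\rho(\delta/i)$ on $G^i$. On $G^i$ the operator $KJ$ is the rotation by $\delta/i$. This gives (b), and (c) is clear.

Choose unit vectors $v_i\in G^i$ with $Kv_i=v_i$, and let $e$ be the normalization of $\sum_{i\geq0}2^{-i}v_i$. The operator $KJ+JK$ equals $2J$ on $G^0$ and $2\cos(\delta/i)$ on $G^i$. So each $P_{G^i}$ is one of its spectral projections. An invariant subspace that contains $e$ therefore contains every $v_i$. Since $v_i$ is cyclic for $J$ in $G^i$, we get (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:scalar}]
We may assume $H\neq\{0\}$. Put $B=A^2$ and $J=\sgn A$. We construct $p$ and $K$ as in Proposition~\ref{pro:real} with $Z=\CC$, identifying $p$ with a vector of $H$.

\smallskip\emph{Step 1: a model of $A$.}
Split $(0,\infty)$ into countably many Borel sets with three properties: each lies in an interval $[c,2c]$; the functions $\nu(\pm\sqrt\lambda)$ are constant on it; and the image of $\mu$ under $t\mapsto t^2$ is absolutely continuous or singular on it. By inner regularity each of these sets is, up to a null set, a countable union of disjoint compact sets.

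Discard the null sets and those on which both multiplicities vanish. We obtain a finite or infinite sequence of disjoint compact sets $F_1,F_2,\ldots\subset(0,\infty)$ with $\max F_k\leq2\min F_k$, and probability measures $\mu_k$ on $F_k$. Over $F_k$, the operator $A$ is the direct sum of $n_k^+$ copies of multiplication by $\sqrt\lambda$ and $n_k^-$ copies of multiplication by $-\sqrt\lambda$ in $L^2(\mu_k)$.

Let $\Lambda$ be the set of those $k$ for which $n_k^\pm$ are finite and differ by two. By \eqref{eq:mult}, $\mu_k$ is absolutely continuous for $k\in\Lambda$, while for other $k$ the numbers $n_k^\pm$ are equal or differ by one. For $k\in\Lambda$ split off one copy $H_k''$ of $L^2(\mu_k)$ with the prevailing sign $\eta_k$. Then
\[
H=H'\oplus H'',\qquad H'=\bigoplus_kL^2(\mu_k)\otimes G_k,\qquad H''=\bigoplus_{k\in\Lambda}H_k''.
\]
Here $B$ is multiplication by $\lambda$, $J=\eta_k$ on $H_k''$, and $J=I\otimes J_k$ on $L^2(\mu_k)\otimes G_k$. Lemma~\ref{lem:fibre} applies to $J_k$ with $\delta=1/k$, and gives $K_k$ and $e_k$. Put
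\[
H_0=\bigoplus_kL^2(\mu_k)\otimes e_k,\qquad K^0=\bigoplus_k(I\otimes K_k)\oplus(-I_{H''}).
\]

\smallskip\emph{Step 2: the vector $p$.}
Let $d_{jk}=\operatorname{dist}(F_j,F_k)$, which is positive for $j\neq k$. We choose $c_k>0$ so that the vectors $u=\bigoplus_k c_k\mathbf 1\otimes e_k$ and $p=A^{-1}u$ are well defined and
\begin{equation}\label{eq:sep}
\|u\|\leq1,\qquad\sum_{j\neq k}c_j^2/d_{jk}^2<\infty\quad\text{for every }k.
\end{equation}
The component $p_k$ of $p$ over $F_k$ satisfies $c_k^2/\max F_k\leq\|p_k\|^2\leq c_k^2/\min F_k$.

\emph{First choice.} Put $c_j=2^{-j-1}\min\{1,\sqrt{\min F_j},d_{1j},\dots,d_{j-1,j}\}$. Then \eqref{eq:sep} holds, and $\|u\|^2,\|p\|^2\leq1/12$.

\emph{Second choice}, available when $0\in\spec(A)$. There are distinct indices $j_1,j_2,\ldots$ with $\max F_{j_i}\leq4^{-i}$. Start from the first choice and put $\gamma=1-\|p\|^2$. Increase each $c_{j_i}$ so that $\|p_{j_i}\|^2$ grows by $2^{-i}\gamma$. Then $\|p\|=1$. Also $p\notin\Ran(A)$, since $\sum_i4^i2^{-i}\gamma=\infty$. The number $c_{j_i}^2$ grows by at most $8^{-i}$, so still $\|u\|\leq1$. For fixed $k$, the distances $d_{j_ik}$ with $j_i\neq k$ are bounded away from zero. So \eqref{eq:sep} persists.

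For either choice, $\Ker(\Delta)\cap\Ran(A)=\{0\}$, and so $M_p$ is injective. By \eqref{eq:Mp},
\[
\widetilde B:=M_p^2=B-u\otimes u.
\]
As the sets $F_k$ are disjoint, $H_0=[u]_B$. This space reduces $\widetilde B$, and $\widetilde B=B$ on $H_0^\perp$. The symmetry $K^0$ commutes with $B$ and is the identity on $H_0$. Hence it commutes with $\widetilde B$.

\smallskip\emph{Step 3: the symmetry $K$.}
Let $k\in\Lambda$. The operator $B|_{H_k''}$ is unitarily equivalent to a direct summand of the absolutely continuous part of $B|_{H_0}$. By the Kato--Rosenblum theorem there is an isometry $W_k\colon H_k''\to H_0$ with $W_kB=\widetilde BW_k$ on $H_k''$. Its range lies in the spectral subspace of $\widetilde B$ for $F_k$, so these ranges are mutually orthogonal. Extended by zero to $H$, the operator $W_k$ commutes with the spectral measure of $\widetilde B$.

For a partial isometry $W$ with initial space in $H_k''$ and final space in $H_0$, put
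\[
R_k(W)=(\cos\tfrac1k-1)(WW^*-W^*W)+\sin\tfrac1k\,(W+W^*).
\]
Then $\|R_k(W)\|\leq1/k$, and $R_k(W)$ vanishes on the orthogonal complement of $\Ran(W)\oplus\Ran(W^*)$. If the last two summands are identified by means of $W$, then $K^0+R_k(W)$ acts on their sum as the matrix $\rho(1/k)$ of \eqref{eq:rho}. Consequently the series in
\[
K=K^0+\sum_{k\in\Lambda}R_k(W_k)
\]
converges in norm, and $K$ is a symmetry that commutes with $\widetilde B$, hence with $M_p$. If $\nu\leq1$, then $\Lambda=\varnothing$ and $K=I$.

\smallskip\emph{Step 4: $\spec(KJ)$ is countable.}
Let $P_j$ be the spectral projection of $B$ for $F_j$. For $k\in\Lambda$ and $j\neq k$ we have, on $H_k''$,
\[
BP_jW_k-P_jW_kB=P_j(B-\widetilde B)W_k=(P_ju)\otimes(W_k^*u).
\]
Lemma~\ref{lem:syl} gives $\|P_jW_k\|_2\leq c_j/d_{jk}$. By \eqref{eq:sep}, $(I-P_k)W_k$ is Hilbert--Schmidt. Hence $|P_kW_k|-I$ is compact on $H_k''$. So the partial isometry $W_k^\circ$ in the polar decomposition of $P_kW_k$ differs from $W_k$ by a compact operator. It has the form $W_k^\circ f=(w_kf)\otimes e_k$, where $w_k$ is a partial isometry on $L^2(\mu_k)$.

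Put $K^\circ=K^0+\sum_{k\in\Lambda}R_k(W_k^\circ)$. This is a symmetry, and $K-K^\circ$ is a norm convergent sum of compact operators. Both $K^\circ$ and $J$ commute with all $P_k$. On $\Ran(P_k)$ with $k\notin\Lambda$ we have $K^\circ J=I\otimes K_kJ_k$. For $k\in\Lambda$, the space $\Ran(P_k)$ is the sum of the three reducing subspaces
\[
(\Ran(w_k)\otimes G_k)\oplus\Ran(w_k^*),\qquad\Ran(w_k)^\perp\otimes G_k,\qquad\Ker(w_k).
\]
On the second and third, $K^\circ J$ equals $I\otimes K_kJ_k$ and $-\eta_k$, respectively. Identify the first with $\Ran(w_k)\otimes(G_k\oplus\CC)$ by means of $w_k$. There $K^\circ J=I\otimes U_k$, where
\[
U_k=\bigl(K_k|_{G_k\ominus\CC e_k}\oplus\rho(1/k)\bigr)(J_k\oplus\eta_k)
\]
and $\rho(1/k)$ acts on $\CC e_k\oplus\CC$. The unitary $U_k$ differs from $K_kJ_k\oplus(-\eta_k)$ by an operator of rank at most two and norm at most $1/k$.

By Weyl's theorem, a unitary operator that is a compact perturbation of a unitary with countable spectrum has countable spectrum. So the spectrum of $K^\circ J$ on $\Ran(P_k)$ is countable and lies within $2/k$ of $\{1,-1\}$. The union of these compact sets with $\{1,-1\}$ is closed. Hence $\spec(K^\circ J)$ is countable, and by Weyl's theorem so is $\spec(KJ)$.

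\smallskip\emph{Step 5: condition \textup{(b)} of Proposition~\ref{pro:real}.}
Let $L$ be a closed subspace that contains $p$ and reduces $A$ and $KM_p$. As $M_p$ is injective, $K=\sgn(KM_p)$. So $L$ is invariant under $J$ and $K$. It contains $u=Ap$, and hence $H_0$. For $f\in H_k''$ we have
\[
KW_kf=\cos\tfrac1k\,W_kf+\sin\tfrac1k\,f,
\]
so $H''\subset L$. The range of $K-K^0$ lies in $H_0\oplus H''\subset L$. Thus $L$ is invariant under $K^0$ as well. By Lemma~\ref{lem:fibre}(a), $H'\subset L$, and so $L=H$.

\smallskip\emph{Step 6: conclusion.}
Let $O$ and $\Gamma$ be given by Proposition~\ref{pro:real}, and let $\delta_0,\delta_1,\ldots$ be the standard basis of $\ell_2$. Since $O^*\delta_0=p\in\Dom(A)$, we have $\delta_0\in\Dom(\Gamma)$. The vector $\alpha=\Gamma\delta_0=Ou$ has norm at most one, and $\Gamma\delta_n=S^{*n}\alpha$. So $\Gamma$ is a self-adjoint extension of the matrix $[\alpha_{j+k}]$, whose entries are therefore real. By \cite[Corollary~1.2]{gp2}, $\Gamma$ is the closure of this matrix. If $K=I$, then $\Gamma S=OM_pO^*$ is positive.

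It remains to find $\Ker(\Gamma)=\Ker(O^*)$. For the first choice of $p$ we have $\|O^*\delta_0\|<1$, so $O$ is not onto. By Proposition~\ref{pro:c12} the kernel is infinite-dimensional, and $\Gamma$ is unitarily equivalent to $A\oplus0_{\ell_2}$.

For the second choice $\|O^*\delta_0\|=1$, so $\delta_0\perp\Ker(\Gamma)$. By Lemma~\ref{lem:dom}, each $f\in\Ker(\Gamma)$ equals $Sh$ with $h\in\Dom(\Gamma)$. Then $OKM_pO^*h=0$, and the injectivity of $M_p$ gives $h\in\Ker(\Gamma)$. Hence $\Ker(\Gamma)\subset\bigcap_n\Ran(S^n)=\{0\}$, and $\Gamma$ is unitarily equivalent to $A$.
\end{proof}

\section{Direct sums and applications}

The passage to an arbitrary deficiency index is done by regrouping spectral subspaces, in the spirit of \cite[Section~2]{nie}.

\begin{Lem}\label{lem:split}
If $A$ satisfies condition \textup{(iii)} of Theorem~\ref{thm:pos} or of Theorem~\ref{thm:sa}, then $A$ is a direct sum of $\mm$ operators, each satisfying the same condition with $1$ in place of $\mm$.
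\end{Lem}
\begin{proof}
Let $\mm$ be finite. On $\RR\setminus\{0\}$ write $\nu=\nu_1+\dots+\nu_{\mm}$ as follows. For Theorem~\ref{thm:pos}, let $\nu_j$ be the indicator of $\{\nu\geq j\}$. For Theorem~\ref{thm:sa}, assign $\min(\nu(t),\nu(-t))$ to $\nu_1(t)$ and distribute the excess among $\nu_1(t),\nu_2(t),\ldots$ in this order. Give at most two units to each on a symmetric $\mu_s$-null set carrying $\mu_a$, and at most one unit elsewhere. In both cases each $\nu_j$ obeys the required bound, and $\nu_1(t)+\nu_1(-t)>0$ whenever $\nu(t)+\nu(-t)>0$.

If $\Ker(A)$ is infinite-dimensional, add an infinite-dimensional part of it to each of the resulting summands. If $A$ is injective, there are numbers $s_1>s_2>\cdots$ tending to zero with $E(\{s_{i+1}\leq|t|<s_i\})\neq0$. On the $i$-th of these sets, shift the indices of $\nu_1,\dots,\nu_{\mm}$ cyclically by $i$. Then every summand has $0$ in its spectrum.

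Now let $\mm$ be infinite. It suffices to find summands that satisfy (iii) of Theorem~\ref{thm:pos} with $\mm=1$. The part of $A$ in $\Ker(A)^\perp$ is a direct sum of at most $\mm$ operators with cyclic vectors. If $\dim\Ker(A)=\mm$, divide the kernel into $\mm$ separable infinite-dimensional pieces and attach the cyclic summands to distinct pieces. If $\dim\Ker(A)<\mm$, the part of $A$ in $\Ker(A)^\perp$ still satisfies (C2). Once that part is decomposed, the kernel can be shared among some of the summands in separable infinite-dimensional pieces. So we may assume that $A$ is injective.

For each $n\in\ZZ$, decompose the spectral subspace for $\{2^{-n-1}\leq|t|<2^{-n}\}$ into non-zero cyclic subspaces, and call $n$ their level. Let $\Omega$ be the family of all these subspaces. By (C2) and injectivity, $\Omega$ has cardinality $\mm$, and so does the set of members with level above any given bound. Enumerate $\Omega$ by the ordinals less than $\mm$.

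At stage $\xi<\mm$, take a sequence $L_0,L_1,\ldots$ of unused members with strictly increasing levels, where $L_0$ is the first unused member. Use $L_0,L_2,L_4,\ldots$ to form the $\xi$-th summand. At every stage the unused members have arbitrarily large levels. For $\mm=\aleph_0$ this is due to the skipped terms, and for uncountable $\mm$ it holds because fewer than $\mm$ members have been used. The $\xi$-th member is used at stage $\xi$ at the latest. Each summand is built from cyclic pieces with mutually singular spectral measures, so it is cyclic. It has $0$ in its spectrum, since the levels tend to infinity.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:pos} and~\ref{thm:sa}]
Assume (ii), and let $\Gamma$ be the closure of the matrix. The identity $\Gamma Sf=S^*\Gamma f$ holds for finitely supported $f$, and it extends to $\Dom(\Gamma)$ by closure. So does the inequality $\ip{\Gamma Sf}{f}\geq0$ in the case of Theorem~\ref{thm:pos}. This gives (i).

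That (i) implies (iii) is the content of Propositions~\ref{pro:c12}, \ref{pro:gen} and~\ref{pro:mult}.

Assume (iii), and write $A=\bigoplus_{s\in\Sigma}A_s$ as in Lemma~\ref{lem:split}. By Proposition~\ref{pro:scalar}, $A_s$ is unitarily equivalent to the closure $\Gamma_s$ of a real matrix $[\alpha^{(s)}_{j+k}]$ with $\sum_n(\alpha_n^{(s)})^2\leq1$. In the case of Theorem~\ref{thm:pos} the shifted matrix is positive. Let $Z$ have an orthonormal basis indexed by $\Sigma$, and let $a_n$ be the diagonal operator on $Z$ with entries $\alpha_n^{(s)}$. Then $\sum_na_n^2\leq I$. The matrix $[a_{j+k}]$ is a restriction of $\bigoplus_s\Gamma_s$, and its domain contains a core of each $\Gamma_s$. So its closure is $\bigoplus_s\Gamma_s$, and (ii) follows.
\end{proof}

For bounded $A$ and $\mm=1$, Theorem~\ref{thm:pos} gives the next statement. It confirms \cite[Conjecture~2.9]{nie} and shows that the assumption of non-closed range made there is not needed. This special case can also be deduced from \cite{gp1}.

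\begin{Cor}
A bounded positive operator on a separable space, with infinite-dimensional kernel and with simple spectrum on the closure of its range, is unitarily equivalent to a Hankel operator satisfying the double positivity condition.
\end{Cor}

We also obtain the unbounded version of Treil's description \cite{tre} of the moduli of Hankel operators.

\begin{Cor}
A positive self-adjoint operator in a separable space is unitarily equivalent to the modulus of the closure of a real Hankel matrix with square-summable rows if and only if $0$ is in its spectrum and its kernel is trivial or infinite-dimensional.
\end{Cor}
\begin{proof}
The closure of such a matrix is self-adjoint, so necessity follows from Theorem~\ref{thm:sa}. For sufficiency, keep the kernel and divide the multiplicity $\nu(t)$, $t>0$, as evenly as possible between $t$ and $-t$. The resulting operator has the given modulus and satisfies (iii) of Theorem~\ref{thm:sa} with $\mm=1$.
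\end{proof}

\begin{Exm}
The operator $-i\,d/dx$ in $L^2(\RR)$ has simple spectrum equal to $\RR$. So it is unitarily equivalent to the closure of a scalar Hankel matrix whose shifted matrix is positive. The operator $-d^2/dx^2$ in $L^2(\RR)$ has absolutely continuous spectrum $[0,\infty)$ of multiplicity two. It is also unitarily equivalent to the closure of a scalar Hankel matrix, but positivity of the shifted matrix requires $\mm\geq2$. For the Laplacian in $L^2(\RR^2)$, the only possible size of blocks is $\aleph_0$.
\end{Exm}

\end{document}
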